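# The dendroidal pushout-product theorem for arbitrary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bašić proved that the pushout-product of a root horn of a tree $S$ with the boundary inclusion of a tree $T$ is a stable anodyne extension if one tree is linear or both are open. We determine what happens without this hypothesis. For every horn and all trees, the pushout-product is a stable weak equivalence. It is anodyne exactly when it is injective, and for root horns we list the pairs of trees for which this happens. The inclusion of its image is anodyne outside one explicit family, where it is not even a weak equivalence. We also prove that pushout-products of general normal dendroidal sets preserve stable equivalences when only one factor is open.

## 1. Introduction

We write $S$ both for a tree and for the dendroidal set it represents. A *stump* is a nullary vertex. A tree is *open* if it has no stumps, and a dendroidal set is open if it is a colimit of open trees. *Stable anodyne extensions* form the saturated class generated by all horn inclusions. *Stable equivalences* are the weak equivalences of the stable model structure of [BN1].

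Let $\Lambda^fS$ be the horn omitting the elementary face $\partial_fS$. We study the map
$$p\colon\ P=(\Lambda^fS\otimes T)\amalg_{\Lambda^fS\otimes\partial T}(S\otimes\partial T)\longrightarrow S\otimes T$$
and its image $U\subseteq S\otimes T$.

### Known results

Bašić [B] proved that for a root horn, $p$ is stable anodyne **if $S$ or $T$ is linear or both are open**. These are the hypotheses under which Cisinski and Moerdijk [CM] proved pushout-products to be injective. The analogous theorems for inner and top horns carry the same hypotheses ([MW, Proposition 9.2] as corrected by [CM]; see [HeM]). So do the equivariant versions [P, Theorem 7.1], [BP]. For general dendroidal sets, the corresponding assumption is that one factor is simplicial or both are open [CM, HHM].

Hinich and Moerdijk [HiM] allow arbitrary trees, but they work with dendroidal spaces and homotopy colimits. This does not determine the strict colimits considered here, which are taken along maps that need not be injective. To our knowledge, Bašić's theorem is the best previous result for root horns.

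### New results

Call a tree **slender** if it is open and no output of a top vertex has a sibling. Linear trees and open corollas are slender. Every open tree becomes slender after inserting a unary vertex below each top vertex.

Call the horn $\Lambda^fS$ **exceptional** if $S$ has a leaf but $\partial_fS$ has none. Only root horns can be exceptional.

**Theorem A.** *Let $S$ and $T$ be any trees and let $\Lambda^fS$ be any horn.*

*(a) The map $p$ is a stable equivalence.*

*(b) If the horn is exceptional and $T$ has both a leaf and a stump, then $U\to S\otimes T$ is not a stable equivalence. In all other cases it is a finite composite of pushouts of horn inclusions.*

*(c) The map $p$ is stable anodyne if and only if it is injective. For a root horn, this holds if and only if both trees are open or one of them is slender.*

Thus (c) replaces the hypothesis of Bašić's theorem by a strictly weaker one that is necessary and sufficient. Part (a) shows that the homotopical conclusion needs no hypothesis.

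For general dendroidal sets we weaken "both open" to "one open". Let $\mathbf C$ denote the complex computing dendroidal homology, defined in §7.

**Theorem B.** *There is a natural chain map $\theta\colon\mathbf CX\otimes\mathbf CY\to\mathbf C(X\otimes Y)$ that is a quasi-isomorphism whenever $X,Y$ are normal and $X$ is open.*

*Let $i\colon A\to B$ and $j\colon X\to Y$ be monomorphisms of normal dendroidal sets, with $B$ open. If $i$ or $j$ is a stable equivalence, so is their pushout-product. This is false without the openness assumption.*

We pair cells as in discrete Morse theory [F], Moss's pairings [Mo] and Bašić's canonical extensions. The pairings in Cases 1 and 2 of §4 are variants of the usual shuffle arguments, and Lemma 5 adapts Bašić's "$T$-top". The main new ingredients are the description of the fibres of $p$ and the cancellations caused by stumps.

## 2. Cells of a tensor product

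We regard a tree as the poset of its edges, with the root least. The roots of $S$ and $T$ are $r$ and $z$, and their sets of leaves are $L(S)$ and $L(T)$. We write ${\uparrow}Y$ for the set of elements greater than or equal to some element of $Y$.

Elementary faces are inner, top or root faces. In a corolla, the root edge is the top face and each leaf is a root face. A *stump edge* is the output $s$ of a stump, and $S^s$ denotes the top face obtained by removing that stump. All other elementary faces are called *plain*. They are the ones that miss an edge.

Give $S\times T$ the product order and put $Q=L(S)\times L(T)$. The coordinates of a point are its *$S$-colour* and *$T$-colour*, with projections $\pi_S,\pi_T$. Two points are *independent* if they have no common upper bound. They *cross* if they are neither independent nor comparable. This means that they are $(s,t')$ and $(s',t)$ with $s<s'$ and $t<t'$.

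Recall that $S\otimes T$ is the nerve of the Boardman–Vogt product $\Omega(S)\otimes\Omega(T)$. The following description is essentially known (compare [HHM, §3.4] and [P, §7]).

**Lemma 1.** *This operad has at most one operation with inputs $y_1,\dots,y_n$ and output $y$. It has one exactly when the $y_i$ are pairwise independent, lie in ${\uparrow}y$, and satisfy $Q\cap{\uparrow}y\subseteq{\uparrow}\{y_1,\dots,y_n\}$.*

*Proof.* The conditions hold for the generators and are preserved by composition. Assume that they hold, and use descending induction on $y=(s,t)$. If $y$ is an input, it is the only input and the identity is the only operation.

Otherwise at least one of the following holds:

- $s$ is not a leaf and all inputs have $S$-colour $>s$;
- $t$ is not a leaf and all inputs have $T$-colour $>t$.

For $n>0$ this is because inputs do not cross, and for $n=0$ it is because $y\notin Q$.

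In the first case, distribute the inputs among the points $(s_j,t)$, where the $s_j$ are the inputs of the vertex above $s$. By induction, exactly one operation begins with this vertex. The second case is symmetric, and every operation begins in one of these two ways. If both cases hold, distribute the inputs among the points $(s_j,t_k)$. The interchange relation then identifies the two operations. ∎

A *cell* is an isomorphism class of nondegenerate dendrices. By Lemma 1, the cells of $S\otimes T$ are the pairs $R=(E,L)$, of edges and leaves, such that:

- $E\subseteq S\times T$ has a least element $\rho$ and contains no crossing pair;
- $L$ is a set of maximal elements of $E$;
- the set $D=D(R):={\uparrow}\rho\setminus{\uparrow}L$ is disjoint from $Q$.

To see that each vertex of such a pair is an operation, let $y\in E\setminus L$ and $q\in Q\cap{\uparrow}y$. Some leaf lies below $q$. It is comparable with $y$, and hence strictly above $y$.

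A cell is determined by $E$ and $D$, since $L=E\setminus D$. Passing to a face can only shrink $E$ and $D$. Also,
$$\rho\le y<y',\quad y'\in E\cup D\quad\Longrightarrow\quad y\in D.\tag{1}$$

For faces $S_1$ of $S$ and $T_1$ of $T$, Lemma 1 shows that $S_1\otimes T_1$ embeds in $S\otimes T$, and that
$$R\subseteq S_1\otimes T_1\iff E\subseteq S_1\times T_1\ \text{ and }\ D\cap(L(S_1)\times L(T_1))=\emptyset.\tag{2}$$
If $S_1$ is a plain elementary face, this simplifies to
$$R\subseteq S_1\otimes T_1\iff R\subseteq S\otimes T_1\ \text{ and }\ \pi_SE\subseteq S_1.\tag{3}$$
Indeed, $S_1$ has a new leaf $x$ only if a nonempty top vertex with output $x$ was removed. Let $l$ be an input of that vertex. If $l\notin\pi_SE$, then $(x,t)\in D$ implies $(l,t)\in D$.

### Homology

We use the following results of Bašić and Nikolaus [BN2, §§4–6]. For normal $Z$ there is a natural chain complex $\mathrm{Ch}(Z)$, free in degree $n$ on the cells with $n$ vertices. Its differential is a signed sum of elementary faces. The boundary of a corolla is the sum of its leaves minus its root. The unnormalized complex $\mathrm{Ch}^{un}(Z)$, which uses all dendrices, is naturally quasi-isomorphic to it.

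Both complexes compute the homology of the connective spectrum associated with $Z$. By [BN1] and the Whitehead theorem, a map of normal dendroidal sets is therefore a stable equivalence exactly when it is a homology isomorphism.

Call a set $\mathcal Y$ of cells *convex* if it is the difference of two subobjects $Z_0\subseteq Z_1$. In that case put $\mathrm{Ch}(\mathcal Y)=\mathrm{Ch}(Z_1)/\mathrm{Ch}(Z_0)$.

### Collapses

A set of cells of $S\otimes T$ is **collapsible** if it can be partitioned into a sequence of pairs $(R^-,R^+)$ such that $R^-$ is an elementary face of $R^+$ and no cell is a face of a cell in an earlier pair. Any union of these pairs is again collapsible.

**Lemma 2.** *If $Z_0\subseteq Z_1\subseteq S\otimes T$ have collapsible difference $\mathcal Y$, then $Z_0\to Z_1$ is a finite composite of pushouts of horn inclusions. In particular, $\mathrm{Ch}(\mathcal Y)$ is acyclic.*

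*Proof.* Attach the pairs in order. When $R^+$ is attached, all its faces except $R^+$ and $R^-$ are already present. These faces form the horn omitting $R^-$. ∎

If an order-preserving map from a set of cells to a poset has collapsible fibres, then the set is collapsible: list the fibres along a linear extension. For any $H\subseteq S\times T$, the maps $R\mapsto E\cap H$ and $R\mapsto D\cap H$ preserve order. To **fix** such data means to pass to a fibre. Later choices may depend on the data already fixed.

We use two kinds of pairs.

- An **inner switch** at $y$ pairs $(E\setminus\{y\},L)$ with $(E\cup\{y\},L)$. It is available if $y\in D$, $y\ne\rho$, and $y$ crosses no edge. It does not change $D$.
- A **top switch** at $y$ pairs a cell having $y$ as a leaf with the cell obtained by attaching a vertex with a specified set of inputs at $y$. If that set is empty, we call it a **stump switch**. A stump switch is available at any maximal edge $y$ with $Q\cap{\uparrow}y=\emptyset$, and it changes $D$ exactly by ${\uparrow}y$.

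A set partitioned into pairs by one and the same switch is collapsible. For an inner switch, fix $D$ and $E\setminus\{y\}$. For a top switch, fix $E\setminus{\uparrow}y$ and $D\setminus{\uparrow}y$. Each fibre is then a single pair.

## 3. The fibres of $p$

Call the pairs $(\partial_gS,T)$ with $g\ne f$, and all pairs $(S,\partial_hT)$, the **generators**. A generator is plain or a stump generator according to the type of its elementary face. We say that $(S_1,T_1)$ contains $R$ if $R\subseteq S_1\otimes T_1$.

Let $\Gamma(R)$ be the graph whose vertices are the generators containing $R$. Two of them are adjacent if some pair of faces lying below both contains $R$.

A subobject of a tree is the colimit of the faces it contains, and $\otimes$ preserves colimits in each variable. Thus $P$ is the colimit of the $S_1\otimes T_1$ over all pairs of faces lying below a generator. All these objects embed in $S\otimes T$, so

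> the cells of $P$ over $R$ correspond to the connected components of $\Gamma(R)$.

The same description applies to the degeneracies of $R$. Note that $P$ is normal, since it maps to the normal object $S\otimes T$.

**Lemma 3.** *Two distinct vertices of $\Gamma(R)$ are nonadjacent exactly in the following cases, up to exchanging $S$ and $T$.*

*(i) They are $(S^s,T)$ and $(S,T^t)$, and $(s,t)\in D$.*

*(ii) They are $(\partial_xS,T)$ and $(\partial_wS,T)$, where $w$ is a top vertex whose output $x$ is inner, and $R$ has both an $S$-colour $\le d$ and an $S$-colour $>d$. Here $d$ is the edge immediately below $x$.*

*In case (ii), let $(s,t)\in E$ with $s>d$. Then $x$ has a sibling, $\{x\}\times{\uparrow}t\subseteq D$, and ${\uparrow}t$ contains no leaf of $T$.*

*Proof.* Vertices $(S_1,T)$ and $(S,T_1)$ are adjacent exactly when $R\subseteq S_1\otimes T_1$. By (3), this holds if either face is plain. For two stump faces, (2) gives (i).

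Now take two elementary faces of $S$ containing $R$. Distinct elementary faces of a corolla are disjoint, so $S$ has at least two vertices. Suppose first that the pair does not consist of an outer face and the inner face at the edge attached to that outer vertex. Then the two face operations commute. The edge set of the resulting face is the intersection of the two edge sets, and each of its leaves is a leaf of one of the two faces. By (2), it contains $R$.

Let $a$ be the $S$-colour of $\rho$. For the root face and the attached inner edge, $S_{\ge a}$ is a common face containing $R$.

It remains to consider $\partial_xS$ and $\partial_wS$. Here $R$ has no $S$-colour $\ge x$.

- If $R$ has no colour $\le d$, then $S_{\ge a}$ is again a common face containing $R$.
- If $R$ has no colour $>d$, cut $S$ at $d$, making $d$ a leaf. This common face contains $R$. Indeed, $(d,\ell)\in D$ with $\ell\in L(T)$ would imply $(x,\ell)\in D$, contradicting $R\subseteq\partial_wS\otimes T$.
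- A common face with root $\le d$ must have a leaf below the leaf $x$ of $\partial_wS$. That leaf is not $x$, so the face has no edge $>d$. Hence the vertices are nonadjacent if both kinds of colour occur.

For the last assertion, $s>d$ and $s\not\ge x$ show that $x$ has a sibling. Let $t'\ge t$, so that $(x,t')\ge\rho$. A leaf below $(x,t')$ would have $S$-colour $\le d$ and would share the upper bound $(s,t')$ with the edge $(s,t)$. It would then lie strictly below that edge, which is impossible. So $(x,t')\in D$. Since $R\subseteq\partial_wS\otimes T$, the edge $t'$ is not a leaf. ∎

## 4. The main collapses

Let $\mathcal X$ be the set of cells lying in no plain generator. Let $s$ range over the stump edges of $S$ with $S^s\ne\partial_fS$, and let $t$ range over all stump edges of $T$. Define
$$\mathcal X_S,\qquad\mathcal X_T,\qquad\mathcal X_{ST}$$
to be the sets of cells of $\mathcal X$ lying in some $S^s\otimes T$, some $S\otimes T^t$, and some $S^s\otimes T^t$, respectively. The cells outside $U$ form the set
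$$\mathcal M=\mathcal X\setminus(\mathcal X_S\cup\mathcal X_T).$$

**Proposition 4.**

*(i) If the horn is not exceptional, then $\mathcal X\setminus\mathcal X_S$, $\mathcal X_T\setminus\mathcal X_{ST}$ and $\mathcal M$ are collapsible.*

*(ii) If it is exceptional, then $\mathcal X$, $\mathcal X_S$, $\mathcal X_T$ and $\mathcal X_{ST}$ are collapsible. Moreover, $\mathcal M$ is collapsible if $T$ is open, and empty if $T$ has no leaves.*

The proof occupies this section. Call a pair of cells of $\mathcal X$ *neutral* if both lie in the same sets among $\mathcal X_S,\mathcal X_T,\mathcal X_{ST}$. By (2), inner switches within $\mathcal X$ are neutral. For (i), it suffices to collapse $\mathcal X$ by neutral pairs.

We first restrict the possible roots. Suppose that $\rho$ has $S$-colour $a>r$, and let $s_1\le a$ be an input of the bottom vertex. If $s_1$ has an inner sibling $s_2$, then $R\subseteq\partial_{s_2}S\otimes T$. Otherwise $S_{\ge s_1}$ is a root face containing $R$. The same applies to $T$. Consequently, for $R\in\mathcal X$:

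- the root has $T$-colour $z$;
- if $f$ is an inner edge $e$, the $S$-colour of the root is not $\ge e$.

### Case 1: $f$ is a top vertex, or an inner stump edge without siblings

Let $v$ be the top vertex $f$, or the unary vertex below the edge $f$, respectively. Let $d$ be its output and $I$ its set of inputs. All elements of $I$ are maximal in $S$.

Every cell of $\mathcal X$ has the $S$-colour $d$. If $d$ is inner, this is because $(\partial_dS,T)$ is a generator. If $d=r$, it is because the root faces give generators.

Fix $E\setminus(I\times T)$ and choose an edge $y=(d,t)$ with $t$ maximal. No point $(l,t)$ with $l\in I$ crosses an edge, since such an edge would cross $y$ or contradict maximality. Now fix $D\cap(I\times T)$.

If some $(l,t)$ lies in $D$, use the inner switch there. Otherwise each $(l,t)$ lies above a leaf, which must be $y$ or $(l,t)$ itself. So $y$ is either a leaf or the output of a top vertex with inputs $I\times\{t\}$. Use this top switch.

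These switches preserve the root, the $T$-colours and the $S$-colours outside $I$, so they stay in $\mathcal X$. They also preserve the fixed data. They change $D$ only at points of $S$-colour $d$, so they are neutral.

### Case 2: $f=e$ is an inner edge and not a stump edge

The vertex above $e$ has an inner input or is a nonempty top vertex. So every cell of $\mathcal X$ has an $S$-colour $>e$, and its root has $S$-colour $<e$.

Fix $E\cap(S_{>e}\times T)$ and choose $(s,t)$ in this set with $t$ minimal. By (1), $(e,t)\in D$. An edge crossing $(e,t)$ would cross $(s,t)$ or contradict minimality. Use the inner switch at $(e,t)$. It affects no colour except $e$, so it stays in $\mathcal X$.

### Case 3: $f=e$ is an inner stump edge with siblings

Let $d$ be the edge immediately below $e$, and put $S^\sharp=S_{>d}\setminus\{e\}$. Fix $E\cap(S^\sharp\times T)$ and $D\cap(\{e\}\times T)$.

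Suppose there is an edge $(s,x)$ with $s\in S^\sharp$ and $(e,x)\in D$. Any edge crossing $(e,x)$ would cross $(s,x)$. Use the inner switch at $(e,x)$, which stays in $\mathcal X$.

For the remaining cells we claim that
$$(e,t)\in D\quad\Longrightarrow\quad S^\sharp\times\{t\}\subseteq D.\tag{4}$$
Indeed, the hypothesis gives $\rho\le(d,t)$. Suppose that a leaf $(s',x)$ lies below a point of $S^\sharp\times\{t\}$. If $s'\le d$, it lies below $(e,t)$, a contradiction. If $s'\in S^\sharp$, then $\rho\le(e,x)\le(e,t)$. This gives $(e,x)\in D$, the case already treated.

If $S^\sharp$ contains a leaf of $S$, then (2) and (4) show that $R\subseteq S\otimes T_1$ implies $R\subseteq S^e\otimes T_1$. So the remaining cells lie in none of the three sets in Proposition 4(i), and we are done.

If $S^\sharp$ contains no leaf, all its edges are inner and so occur as colours. Use the stump switch at a maximal edge in $S^\sharp\times T$. For a stump edge $s\in S^\sharp$, (4) shows that $R\subseteq S^s\otimes T_1$ implies $R\subseteq S^e\otimes T_1$. Hence membership in $\mathcal X_S,\mathcal X_T,\mathcal X_{ST}$ does not depend on $D\cap(S^\sharp\times T)$, and the switch is neutral.

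### Case 4: root horns

Write $\partial_fS=S'=S_{\ge e}$, and let $I$ be the set of siblings of $e$. These are leaves. The horn is exceptional exactly when $I\ne\emptyset$ and $S'$ has no leaves.

Unless $S$ is a corolla, $e$ is inner and occurs as a colour in every cell of $\mathcal X$. In all cases, a cell of $\mathcal X$ has root $(r,z)$ or $(e,z)$, and it has an $S$-colour $>r$. Say that the cell is of *type II* if it has an edge $(s,z)$ with $s>r$, and of *type I* otherwise. The type is order-preserving, so we treat the types separately.

For type I, fix $E\cap(S_{>r}\times T)$ and choose a minimal $T$-colour $t$ in this set. Then $t>z$, and $(r,t)$ lies in $D$ and crosses no edge. The inner switch at $(r,t)$ preserves the type and all colours. So the cells of type I collapse by neutral pairs.

A cell of type II has no edge $(r,t)$ with $t>z$. Let $E',D',L'$ be the intersections of $E,D,L$ with $S'\times T$. No leaf has $S$-colour $r$, so
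$$s\in S',\quad(s,t)\notin D\quad\Longrightarrow\quad t\in{\uparrow}\pi_TL'.\tag{5}$$

**Lemma 5.** *Consider the cells of type II in $\mathcal X$ with given $E'$ and $D'$. Let $X\subseteq\pi_TE'$ be an antichain, and assume $L(T)\subseteq{\uparrow}X$ if $I\ne\emptyset$. Then these cells are collapsible, and paired cells have the same $D\cap(I\times{\uparrow}X)$.*

*Proof.* For cells with root $(r,z)$ or $(e,z)$ satisfying the type II condition, membership in $\mathcal X$ depends only on $E'$ and $\pi_TE$. Points of $I\times X$ cross no edge. Since $X\subseteq\pi_TE'$, adding or deleting them changes neither $\pi_TE$ nor the type. Fix the two sets
$$D\cap(I\times{\uparrow}X),\qquad E\cap(I\times(T\setminus X)).$$

*Suppose the first set is nonempty.* Then the root is $(r,z)$, and by (1) the set contains a point of $I\times X$. Use the inner switch there.

*Suppose the first set is empty and the second is not.* Choose a maximal element $y=(l,t)$ of the second. Every point of $I\times X$ lies in ${\uparrow}L$, so $t\notin{\uparrow}X$. Put $J=\{l\}\times(X\cap{\uparrow}t)$. All edges strictly above $y$ belong to $J$. If $y$ is not a leaf, the leaf below a point of $J$ lies strictly above $y$, and so equals that point. Thus $y$ is a leaf or the output of a top vertex with inputs $J$.

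Both alternatives give cells, because $L(T)\cap{\uparrow}t\subseteq{\uparrow}(X\cap{\uparrow}t)$. They have the same fixed data. Use this top switch.

*Suppose both sets are empty.* The only possible cells are
$$R^-=(E',L'),\qquad R^+=\bigl(\{(r,z)\}\cup E'\cup(I\times X),\ L'\cup(I\times X)\bigr).$$
If either occurs, the type II condition and $X\subseteq\pi_TE'$ give an edge $(s,z)\in E'$. There is also an edge $(e,t)\in E'$; when $S$ is a corolla, this is because $s=e$. These edges do not cross, so $(e,z)\in E'$. Hence both cells occur, and $R^-$ is a root face of $R^+$. ∎

**Nonexceptional root horns.** Apply Lemma 5 with $X=\min\pi_TL'$. Membership in $\mathcal X_S$ depends only on $D'$. If $I=\emptyset$, so does membership in $\mathcal X_T$ and $\mathcal X_{ST}$.

If $I\neq\emptyset$, then $S'$ has a leaf $\ell$, and (5) gives $L(T)\subseteq{\uparrow}X$ as required. If $R\subseteq S\otimes T^t$, then $(\ell,t)\notin D$, so $t\in{\uparrow}X$. The sets $D$ of $R$ and of its partner therefore agree on $S_{>r}\times\{t\}$. By (2), all pairs are neutral. This completes the proof of (i).

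**Exceptional root horns.** To collapse $\mathcal X$, fix $E$ and use the stump switch at a maximal edge in $S'\times T$. This does not change $D\cap(L(S)\times T)$, so it also collapses $\mathcal X_T$.

For $\mathcal X_S$ and $\mathcal X_{ST}$, only type II remains to be treated. Fix $E'$ and $D'$, which determine membership in $\mathcal X_S$. For cells in $\mathcal X_S$, (5) shows that $X=\min\pi_TL'$ satisfies $L(T)\subseteq{\uparrow}X$. So Lemma 5 applies. If $R\subseteq S^s\otimes T^t$, then $t\in{\uparrow}X$ by (5). As above, the pairs therefore preserve membership in $\mathcal X_{ST}$.

If $T$ has no leaves, then $S^s\otimes T=S\otimes T$, so $\mathcal M=\emptyset$.

Finally, let $T$ be open, so that $\mathcal M=\mathcal X\setminus\mathcal X_S$. For cells of type II, fix $E'$. If $L(T)\subseteq{\uparrow}\pi_TE'$, fix $D'$ and apply Lemma 5 with $X=\min\pi_TE'$. Otherwise (5) shows that all cells of type II in $\mathcal X$ with this $E'$ lie in $\mathcal M$. Collapse them by the stump switch at a maximal element of $E'$. This proves Proposition 4. ∎

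## 5. A parity obstruction

**Lemma 6.** *Suppose that $S$ and $T$ both have leaves. Let $N(S,T)$ count the cells with root $(r,z)$ that lie in no $\partial_gS\otimes T$ and no $S\otimes\partial_hT$ with $g,h$ inner or top. Then $N(S,T)$ is odd.*

*Proof.* All congruences are modulo 2. Take subsets $A\subseteq S$ and $B\subseteq T$ containing the roots, and a set $K$ of maximal points of $S\times T$. For $y\in A\times B$, a *forest over $y$* is a pair $(F,L)$ such that:

- $F\subseteq(A\times B)\cap{\uparrow}y$ is a possibly empty set without crossing pairs;
- $L$ is a set of maximal elements of $F$;
- $K\cap{\uparrow}y\subseteq{\uparrow}L$.

The number of forests over $y$ is odd, since adding or deleting $y$ in $F$ pairs all of them except $(\{y\},\{y\})$.

Put $\alpha=1$ if $\pi_SK\subseteq{\uparrow}(A\setminus\{r\})$, and $\alpha=0$ otherwise. Define $\beta$ in the same way for $T$. If $\alpha=0$, no forest over $(r,z)$ avoids the $S$-colour $r$. If $\alpha=1$, the forests avoiding it are the families of forests over the points $(a,z)$ with $a\in\min(A\setminus\{r\})$. Their number is thus congruent to $\alpha$. Likewise, the number avoiding the $T$-colour $z$ is congruent to $\beta$, and the number avoiding both is congruent to $\alpha\beta$.

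A forest not containing $(r,z)$ avoids one of these two colours, because it has no crossing pair. So the number of forests containing $(r,z)$ is congruent to
$$1-(\alpha+\beta-\alpha\beta)=(1-\alpha)(1-\beta).$$

Now let $G$ and $H$ be sets of inner and top faces of $S$ and $T$. Let $A$ and $B$ be the intersections of their edge sets. Let $L_G$ consist of $L(S)$ and the stump edges $s$ with $S^s\in G$, and define $L_H$ likewise. By (2) and (3), the cells with root $(r,z)$ lying in all these faces are the forests containing $(r,z)$ for
$$K=(L_G\times L(T))\cup(L(S)\times L_H).$$
Both trees have leaves, so $\pi_SK=L_G$ and $\pi_TK=L_H$. Thus $\alpha=\alpha_G$ depends only on $G$, and $\beta$ only on $H$. Inclusion–exclusion gives
$$N(S,T)\equiv c(S)c(T),\qquad c(S)=\sum_G(1-\alpha_G).$$
For the unit tree $\eta$ we have $c(\eta)=1$. Also $N(S,\eta)=1$, since the only cell counted is $S$ itself. Hence $c(S)$ is odd, and so is $c(T)$. ∎

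## 6. Proof of Theorem A

**(a)** Partition the cells outside $\mathcal X$ into strata according to their sets of colours $(\pi_SE,\pi_TE)$, and take $\mathcal X$ as a last stratum. In a suitable order, the strata are the successive differences of a filtration of $S\otimes T$ by subobjects. It suffices to show that
$$\mathrm{Ch}(p^{-1}\mathcal Z)\to\mathrm{Ch}(\mathcal Z)$$
is a quasi-isomorphism for every stratum $\mathcal Z$.

*The stratum $\mathcal X$.* By Lemma 3, stump generators coming from the same tree are adjacent whenever they are vertices of $\Gamma(R)$. So the union of those coming from $S$ lifts to $P$, and likewise for $T$. Over $\mathcal X$, the two lifts exhaust $P$ and meet exactly over $\mathcal X_{ST}$. This gives an exact sequence
$$0\to\mathrm{Ch}(\mathcal X_S)\to\mathrm{Ch}(p^{-1}\mathcal X)\to\mathrm{Ch}(\mathcal X_T\setminus\mathcal X_{ST})\to0.$$
In both cases of Proposition 4, the last complex and $\mathrm{Ch}(\mathcal X\setminus\mathcal X_S)$ are acyclic. Hence $\mathrm{Ch}(\mathcal X_S)$ maps quasi-isomorphically to both $\mathrm{Ch}(p^{-1}\mathcal X)$ and $\mathrm{Ch}(\mathcal X)$.

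*Any other stratum $\mathcal Z$.* Some plain generator contains all its cells. If every $\Gamma(R)$ is connected, then $p$ is bijective over $\mathcal Z$.

Otherwise that generator belongs, for some $R$, to a nonadjacent pair as in Lemma 3(ii). The argument is symmetric in $S$ and $T$, so write the pair as $(\partial_xS,T)$ and $(\partial_wS,T)$. For every cell of $\mathcal Z$, the first is a vertex adjacent to all other vertices except the second. Thus $p^{-1}\mathcal Z$ consists of the lift of $\mathcal Z$ through $\partial_xS\otimes T$ and the lift through $\partial_wS\otimes T$ of the convex set
$$\mathcal A=\{R\in\mathcal Z:(\partial_wS,T)\text{ is an isolated vertex of }\Gamma(R)\}.$$
The first lift is a section of the chain map, with cokernel $\mathrm{Ch}(\mathcal A)$. It remains to collapse $\mathcal A$.

Fix $E$ and choose a maximal edge $y=(s,t)$ with $s>d$. By Lemma 3, ${\uparrow}t$ contains no leaf, so the stump switch at $y$ is available. It preserves the colours and $D\cap(S\times L(T))$. It therefore preserves the vertices of $\Gamma(R)$ coming from $S$, and the adjacencies among them.

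A generator $(S,T_1)$ is a neighbour of $(\partial_wS,T)$ exactly when $R\subseteq\partial_wS\otimes T_1$. The switch preserves this condition as well:

- For plain $T_1$, it depends only on colours, by (3).
- For $T_1=T^{t'}$ with $t'\not\ge t$, the set $D\cap(S\times\{t'\})$ is unchanged.
- For $T_1=T^{t'}$ with $t'\ge t$, it fails for both cells, since $(x,t')\in D$ by Lemma 3.

So the switch preserves $\mathcal A$, which is therefore collapsible. This proves (a).

**(b)** The positive assertion follows from Proposition 4 and Lemma 2.

Suppose that the horn is exceptional and that $T$ has a leaf and a stump edge $t$. A cell with root $(e,z)$ has $D\cap(L(S)\times T)=\emptyset$, so it lies in $S\otimes T^t$. Hence all cells of $\mathcal M$ have root $(r,z)$. Cells with this root lie in no root face, so $|\mathcal M|=N(S,T)$, which is odd by Lemma 6. The complex $\mathrm{Ch}(S\otimes T)/\mathrm{Ch}(U)$ therefore has nonzero Euler characteristic, and the inclusion is not a stable equivalence.

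**(c)** Anodyne extensions are injective. Conversely, if $p$ is injective, then $P=U$. By (a), the negative case of (b) cannot occur, so $p$ is anodyne.

Now consider a root horn. The map $p$ is injective exactly when no $\Gamma(R)$ has two components. Case (i) of Lemma 3 requires stumps in both trees. Case (ii) requires a top vertex whose output has a sibling in one tree, and a stump in the other. Neither can occur if both trees are open or one is slender.

In the remaining cases we exhibit a disconnected $\Gamma(R)$.

*Both trees have stumps.* Let $\Sigma_S,\Sigma_T$ be their sets of stump edges, and take
$$E=(S\times\{z\})\cup(\max S\times T),\qquad L=(\max S\times\max T)\setminus(\Sigma_S\times\Sigma_T).$$
This cell has all colours, so it lies in no plain generator. By (2), it lies in every stump generator. By Lemma 3(i), $\Gamma(R)$ has two components.

*One tree is open but not slender, and the other has a stump.* Say that $S$ is open, with a top vertex $w$ whose output $x$ has a sibling, and that $t$ is a stump edge of $T$. Take
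$$E=(\{r\}\times T)\cup((S\setminus{\uparrow}x)\times\{t\}),\qquad L=\{r\}\times L(T).$$
The only vertices of $\Gamma(R)$ are $(\partial_xS,T)$ and $(\partial_wS,T)$, and they are nonadjacent by Lemma 3(ii). The same construction works with $S$ and $T$ exchanged. ∎

## 7. Proof of Theorem B

We do not assume that tensor products of normal objects are normal. Choose a normal $W$ with $W\to *$ a trivial fibration, and put
$$\mathbf CZ=\mathrm{Ch}^{un}(W\times Z).$$
Since $W\times Z\to Z$ is a cofibrant replacement, an arbitrary map is a stable equivalence exactly when $\mathbf C$ sends it to a quasi-isomorphism.

Automorphisms of trees act freely on the dendrices of $W$. Choosing representatives of their isomorphism classes gives a natural isomorphism
$$\mathbf C_nZ\cong\bigoplus_\alpha\mathbb Z[Z_{R_\alpha}]\tag{6}$$
for a family of trees $R_\alpha$ independent of $Z$. In particular, $\mathbf C$ preserves colimits and monomorphisms.

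**Lemma 7.** *There is a natural chain map $\theta\colon\mathbf CX\otimes\mathbf CY\to\mathbf C(X\otimes Y)$ that is a quasi-isomorphism when $X$ and $Y$ are trees.*

*Proof.* The cells of $S\otimes T$ other than the single edges in $Q$ are collapsible. To see this, fix $E\setminus Q$ and choose a maximal element $y$ of it. Then $y$ is a leaf or the output of a top vertex with inputs $Q\cap{\uparrow}y$, and we use this top switch.

So $H_*(S\otimes T)=\mathbb Z[Q]$, concentrated in degree 0, and the class of a colour $y$ is the sum of the elements of $Q\cap{\uparrow}y$. Hence $[s]\otimes[t]\mapsto[(s,t)]$ is a natural isomorphism $H_0S\otimes H_0T\to H_0(S\otimes T)$.

By (6), $\mathbf CS\otimes\mathbf CT$ is a complex of projective functors on $\Omega\times\Omega$. The isomorphism therefore lifts to a natural quasi-isomorphism into the resolution $\mathbf C(S\otimes T)$. Extend it by colimits in each variable. ∎

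**Lemma 8.** *If $X$ is open, then $X\otimes-$ sends normal monomorphisms to monomorphisms.*

*Proof.* It suffices to treat $\partial T\to T$. For an open tree $S$, apply §3 using only the generators $(S,\partial_hT)$. Lemma 3 allows no nonadjacent pair, so $S\otimes\partial T\to S\otimes T$ is injective (compare [CM]).

Let $\varphi\colon S_1\to S_2$ be a map of open trees. We claim that a dendrex $\xi$ outside $S_1\otimes\partial_hT$ maps to one outside $S_2\otimes\partial_hT$. For plain faces this follows from (3).

For $\partial_hT=T^t$, there is a leaf $\ell$ of $S_1$ with $(\ell,t)\in D(\xi)$. Choose a leaf $\ell_2\ge\varphi(\ell)$ of $S_2$. Suppose that $(\ell_2,t)$ lies above the image of a leaf $(s,t')$ of $\xi$. Then $\varphi(s)$ and $\varphi(\ell)$ are comparable. Maps of trees preserve incomparability, so $s\le\ell$, contradicting $(\ell,t)\in D(\xi)$. This proves the claim.

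Thus, for each tree $R$, the set $(S\otimes T)_R$ is the disjoint union of $(S\otimes\partial T)_R$ and its complement, naturally in the open tree $S$. Colimits preserve this decomposition. ∎

Let $T_\circ$ be the open face of $T$ consisting of the edges that lie below a leaf, with the same leaves as $T$. Put $T_\circ=\emptyset$ if $T$ has no leaves.

**Lemma 9.** *For every $X$, the map $X\otimes T_\circ\to X\otimes T$ is a stable equivalence.*

*Proof.* Consider dendroidal sets $Z$ with some colours declared *dead*, subject to two conditions:

1. In each dendrex, every edge above a dead edge is dead.
2. A dendrex with a dead leaf extends uniquely to the tree obtained by putting a stump on that leaf.

Morphisms are required to preserve both dead and non-dead colours. Let $Z_\circ$ consist of the dendrices without dead edges, and put $F(Z)=\mathbf CZ/\mathbf CZ_\circ$.

By (6), each $F_n$ is a sum of functors $\mathbb Z[Z_{R,\delta}]$. Here $\delta$ is a nonempty upward closed set of edges of $R$, and $Z_{R,\delta}$ is the set of dendrices whose set of dead edges is $\delta$. Let $\hat R$ be $R$ with stumps put on the leaves in $\delta$, and with $\delta$ declared dead. It satisfies conditions 1 and 2, and it represents the functor $Z\mapsto Z_{R,\delta}$.

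The subobject of $\hat R$ without dead edges is the face obtained by contracting $\delta$, or is empty if $\delta$ contains the root. In either case it has the same leaves as $\hat R$. So $F(\hat R)$ is acyclic, including in degree 0. By the acyclic models theorem, $F(Z)$ is contractible for every $Z$.

Declare a colour $(x,t)$ of $X\otimes T$ dead if $t\notin T_\circ$. When $X$ is a tree, Lemma 1 and (2) give conditions 1 and 2 and the equality $(X\otimes T)_\circ=X\otimes T_\circ$. The decomposition of the dendrices by their sets of dead edges is natural in $X$. So these properties pass to colimits, and the lemma follows. ∎

*Proof of Theorem B.* We use the usual skeletal induction [BN2, §2]. Suppose that two functors to chain complexes preserve colimits and send normal monomorphisms to injections. Then a natural map between them that is a quasi-isomorphism on trees is one on all normal objects.

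First let $T$ be an open tree. By Lemmas 7 and 8 and the symmetry of $\otimes$, induction on $X$ shows that $\theta_{X,T}$ is a quasi-isomorphism for all normal $X$. Lemma 9, applied to $X$ and to $\eta$, extends this to every tree $T$. If $X$ is also open, Lemma 8 allows induction in the second variable. This proves the first assertion.

For the pushout-product $i\square j$, note that $A$ is open. So $A\otimes X\to A\otimes Y$ is injective, and $\mathbf C$ sends the defining pushout to a homotopy pushout. Comparing by $\theta$, the cone of $\mathbf C(i\square j)$ is quasi-isomorphic to
$$(\mathbf CB/\mathbf CA)\otimes(\mathbf CY/\mathbf CX).$$
Both factors are complexes of free abelian groups, so the product is acyclic if either factor is.

It remains to show that openness is needed. Let $C_n$ be the $n$-corolla, and let $\bar C_1$ be $C_1$ with a stump on its leaf. Put
$$B=C_0\amalg_\eta C_0,\qquad Z=\partial\bar C_1=C_0\amalg_\eta C_1\amalg_\eta C_0.$$
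Collapsing $C_1$ gives a stable equivalence $Z\to B$ of normal objects. We have $C_0\otimes C_0=C_0$ and $C_0\otimes C_1=\bar C_1$, so $C_0\otimes B=C_0$ and $C_0\otimes Z=\bar C_1$. Since $B\to C_0$ is surjective,
$$B\otimes B=C_0\amalg_BC_0=C_0,\qquad B\otimes Z=\bar C_1\amalg_{\partial\bar C_1}\bar C_1.$$
The first has zero homology, while the second has Euler characteristic $2-3+2=1$. By Ken Brown's lemma, there is a trivial cofibration $j$ of normal objects such that $B\otimes j$ is not a stable equivalence. This map is the pushout-product of $\emptyset\to B$ with $j$. ∎
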